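# The Embedding Problem Has No Finite Solution in Positive Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be an infinite field of characteristic $p>0$ and let $n\ge 2$. We give a necessary and sufficient condition for a Cayley–Hamilton $K$-algebra of degree $n$ to embed into $n\times n$ matrices over a commutative algebra. The condition is an infinite sequence of tests, one for each Steinberg module of $SL_n$. We then prove that no finite set of first order axioms can replace these tests. Thus Procesi's formal inverse of the Cayley–Hamilton Theorem cannot be carried over to characteristic $p$ by adding finitely many axioms. If the norm is not part of the structure, we show over every field that embeddability cannot be tested on subalgebras with a bounded number of generators.

## Introduction

Let $K$ be an infinite field and fix $n\ge 2$. The embedding problem asks for conditions on a $K$-algebra $R$ that characterize the subalgebras of $M_n(B)$, with $B$ a commutative $K$-algebra. In characteristic zero, one extra operation and finitely many identities solve it [18].

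**Theorem (C. Procesi).** *In characteristic zero, an algebra with trace that satisfies the $n$-th Cayley–Hamilton identity has a trace preserving embedding into some $M_n(B)$.*

In positive characteristic the trace has to be replaced by a norm, that is, by all the coefficients $e_1,\dots,e_n$ of the characteristic polynomial. Vaccarino [20] proved that the free Cayley–Hamilton algebra is then still the algebra of matrix covariants. He did so as a first step towards a question of Procesi, whose injectivity part is the following.

**Question.** *Does every Cayley–Hamilton $K$-algebra of degree $n$ embed into some $M_n(B)$?*

The problem is raised again by Chenevier [6] and by Procesi [19]. Luo [15] has found a determinant of a finite group that does not come from a representation over any larger ring, so the Cayley–Hamilton axioms are not always enough. A counterexample does not say what the right axioms are, and it leaves open that only a few are missing. Our main result excludes this, for every $n$ and every $p$.

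Call a Cayley–Hamilton algebra *embeddable* if it has an embedding into some $M_n(B)$ that preserves $e_1,\dots,e_n$.

**Theorem A.** *Let $K$ have characteristic $p>0$. Let $\sigma$ be a first order sentence, in the language of $K$-algebras with operations $e_1,\dots,e_n$, that holds in all embeddable Cayley–Hamilton algebras of degree $n$. Then $\sigma$ also holds in a finite dimensional Cayley–Hamilton algebra of degree $n$, on three generators, that has no injective $K$-algebra homomorphism into any $M_n(B)$.*

This is an analogue for matrices of the theorems of Mal'cev [16] and Cohn [7] on embeddings into groups and skew fields. It rests on a description of the missing axioms. Let $D_S$ be the free Cayley–Hamilton algebra on a set $S$. Let $St_r$ be the $r$-th Steinberg module of $SL_n$ and put $\Lambda_r=\operatorname{End}(St_r)$.

**Theorem B.** *Let $K$ have characteristic $p>0$ and let $R=D_S/J$ be a Cayley–Hamilton algebra. An element $f\in D_S$ is killed by every norm preserving homomorphism $R\to M_n(B)$ if and only if, for some $r$, the tensor $f\otimes 1_{\Lambda_r}$ is an equivariant combination of elements of $J$. Hence $R$ is embeddable if and only if every such $f$ lies in $J$.*

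Equivariant combinations are defined in 1.2. The last result concerns algebras without a norm.

**Theorem C.** *Let $K$ be any field and let $N\ge1$. There is a finite dimensional $K$-algebra that embeds into no $M_n(B)$, although each of its subalgebras on $N$ generators does.*

So the embeddable algebras are never finitely axiomatizable as plain algebras. Adding the coefficients of the characteristic polynomial to the structure removes this defect in characteristic zero, and in no other characteristic.

Several of the ideas are borrowed. Steinberg modules have served as a substitute for the Reynolds operator since Haboush [11]. Their use here is close to the faithful and splitting objects of Coulembier [8] and of Benson, Etingof and Ostrik [5]. Proposition 2.1.3 says that the coordinate ring of three matrices is not a solid module over its invariants, in the graded sense. Solid modules are due to Hochster [12], and results of this kind for the classical vector invariants are in [13]. Lemma 2.1.2 is a variant of Donkin's theorem [10] on the absence of projective modules. The proof of Theorem C uses a relation of large rank, in the spirit of Belkin [4], together with a standard estimate on the strength of a form [2].

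The paper has three sections. In the first we prove Theorem B and show that each Steinberg test can be imposed on an algebra in a single step. In the second we construct algebras that pass a given test without being embeddable, and deduce Theorem A. In the third we prove Theorem C and state what remains open.

## §0 Conventions and Notations

Algebras are associative with identity, and homomorphisms preserve the identity. The letter $B$ always denotes a commutative $K$-algebra. In §1 and §2 the field $K$ is infinite of characteristic $p>0$.

We put $G=SL_n$, regarded as a group scheme over $K$. Its modules are rational, and $G_r$ is its $r$-th Frobenius kernel. We write $M_n$ for $M_n(K)$, with the conjugation action.

For a set $S$, let $A_S$ be the polynomial ring in the entries of generic $n\times n$ matrices $\zeta_s$, $s\in S$, with the usual grading and the action of $G$ by simultaneous conjugation. For a finite dimensional $G$-module $U$ we put
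$$\operatorname{Cov}_S(U)=(U\otimes A_S)^G,\qquad C_S=\operatorname{Cov}_S(K),\qquad D_S=\operatorname{Cov}_S(M_n)\subset M_n(A_S).$$
We identify $C_S$ with the scalar matrices in $D_S$. For a matrix $a$, we regard $e_i(a)=\operatorname{tr}(\wedge^i a)$ as a scalar matrix.

The following facts are known.

**(F1)** The algebra $C_S$ is generated by the $e_i(w)$, with $w$ a word in the $\zeta_s$. The algebra $D_S$ is generated by $C_S$ and the $\zeta_s$, and it is the free Cayley–Hamilton algebra of degree $n$ on $S$. See [9] and [20, 2.3.1 and 2.4.3].

Accordingly, a *Cayley–Hamilton algebra* will mean a quotient $D_S/J$ by a *norm ideal*. This is a two-sided ideal $J$ such that $e_i(a+j)-e_i(a)\in J$ for all $i$, all $a\in D_S$ and all $j\in J$. These algebras form the variety generated by $M_n$ with the operations $e_i$. An element of $D_S$ can be evaluated on any $S$-tuple of elements of such an algebra.

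**(F2)** If $S$ is finite, then $C_S$ is a finitely generated algebra and each $\operatorname{Cov}_S(U)$ is a finitely generated $C_S$-module. This is Nagata's theorem combined with [11].

**(F3)** If $2\le \#S<\infty$, the absolutely irreducible tuples form the preimage in $M_n^S$ of a nonempty open subset $X^0$ of $\operatorname{Spec}C_S$. They form a principal $PGL_n$-bundle over $X^0$. See [3] and [17].

**(F4)** If $\#S\ge2$, the algebra generated by the $\zeta_s$ is a domain whose central elements are scalar matrices. The fraction field of its center contains the $e_i$ of all its elements, hence contains $C_S$. See [1].

**(F5)** The module $St_r$ is the simple $G$-module of highest weight $(p^r-1)\rho$, where $\rho$ is half the sum of the positive roots. It has dimension $p^{rn(n-1)/2}$. It is absolutely simple and injective as a $G_r$-module. Moreover $H^1(G,K)=0$. For finite dimensional $U,W$ one has $\operatorname{Hom}_{G_r}(U,W)=\operatorname{Hom}_G(U,W)$ when $r$ is large. See [14, I.9, II.2, II.3 and II.10].

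Finally, any elements $a_s\in D_S$, $s\in S'$, define a $G$-equivariant homomorphism $\theta:A_{S'}\to A_S$ that sends $\zeta_s$ to $a_s$. We call $\theta$ a *substitution*. It maps $\operatorname{Cov}_{S'}(U)$ to $\operatorname{Cov}_S(U)$ for every $U$.

## §1 Steinberg Modules and the Embedding Criterion

### 1.1

**Definition 1.1.1.** A *rule* is a tuple $(g_1,\dots,g_k;f)$ of elements of $D_S$, with $S$ finite. A Cayley–Hamilton algebra $R$ *satisfies* it if $f(a)=0$ for every $a\in R^S$ such that $g_1(a)=\dots=g_k(a)=0$. The rule is *valid* if the entries of $f$ lie in the ideal of $A_S$ generated by the entries of the $g_i$.

Clearly every $M_n(B)$ satisfies every valid rule.

**Lemma 1.1.2.** *Let $R=D_S/J$. An element $f\in D_S$ is killed by all norm preserving homomorphisms $R\to M_n(B)$ if and only if $(g_1,\dots,g_k;f)$ is valid for some $g_1,\dots,g_k\in J$. The algebra $R$ is embeddable if and only if it satisfies all valid rules.*

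*Proof.* Let $\mathfrak a\subset A_S$ be the ideal generated by the entries of the elements of $J$. By (F1), a norm preserving homomorphism $D_S\to M_n(B)$ is evaluation at the images of the $\zeta_s$. Hence every norm preserving homomorphism $R\to M_n(B)$ factors through
$$j:R\longrightarrow M_n(A_S/\mathfrak a).$$
The class of $f$ lies in $\ker j$ exactly when the entries of $f$ lie in $\mathfrak a$. Such a membership involves finitely many elements of $J$ and finitely many generic matrices. This proves the first statement.

It follows that $j$ is injective when $R$ satisfies all valid rules. Conversely, the valid rules hold in every subalgebra of $M_n(B)$ that is closed under the $e_i$. ∎

### 1.2

Let $\Gamma\subset D_S$ and let $U$ be a finite dimensional $G$-module. We define
$$I_\Gamma(U)\subset \operatorname{Cov}_S(U)$$
to be the span of the elements $\phi(g)$, where $g\in\Gamma$ and $\phi:M_n\otimes A_S\to U\otimes A_S$ is $A_S$-linear and $G$-equivariant. Its elements are the *equivariant combinations* of elements of $\Gamma$. By construction,
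$$\psi\big(I_\Gamma(U)\big)\subset I_\Gamma(U')\tag{1}$$
for every $A_S$-linear equivariant map $\psi:U\otimes A_S\to U'\otimes A_S$.

Recall that $\Lambda_r=\operatorname{End}(St_r)$. It is a finite dimensional algebra on which $G$ acts by automorphisms.

**Definition 1.2.1.** We put
$$\operatorname{sat}_r(\Gamma)=\{f\in D_S:\ f\otimes 1\in I_\Gamma(M_n\otimes\Lambda_r)\}.$$
A rule $(g_1,\dots,g_k;f)$ *has level $r$* if $f\in\operatorname{sat}_r(\{g_1,\dots,g_k\})$.

For a weight $\mu$, let $|\mu|$ be the sum of its pairings with the positive coroots. Then $|\mu|\ge1$ if $\mu$ is dominant and nonzero, and $|\alpha|\le 2(n-1)$ for every root $\alpha$.

**Lemma 1.2.2.** *Let $E\to K$ be a surjection of finite dimensional $G$-modules. Suppose that $p^r>|\mu|$ for every weight $\mu$ of $E$. Then $1\in\Lambda_r$ is in the image of $(E\otimes\Lambda_r)^G\to\Lambda_r^G$.*

*Proof.* Put $q=p^r$ and let $W$ be the kernel of $E\to K$. It is enough to show that $H^1(G,W\otimes\Lambda_r)=0$.

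By (F5), the module $W\otimes\Lambda_r=W\otimes St_r\otimes St_r^*$ is injective over $G_r$. The Hochschild–Serre spectral sequence therefore gives
$$H^1(G,W\otimes\Lambda_r)=H^1(G/G_r,Q),\qquad Q=\operatorname{Hom}_{G_r}(St_r,W\otimes St_r).$$
Since $St_r$ is absolutely simple over $G_r$, evaluation is an injective $G$-map $Q\otimes St_r\to W\otimes St_r$.

The weights of $Q$ are divisible by $q$. Let $q\nu$ be a dominant one. Then $q\nu+(q-1)\rho$ is a weight of $W\otimes St_r$. Hence $q\nu\le\mu$ in the dominance order for some weight $\mu$ of $W$. This gives $q|\nu|\le|\mu|<q$, so $\nu=0$.

Thus all composition factors of $Q$ are trivial. As $G/G_r\cong G$ and $H^1(G,K)=0$, we get $H^1(G/G_r,Q)=0$. ∎

**Theorem 1.2.3.** *For a rule $(g_1,\dots,g_k;f)$ the following are equivalent:*

1. *it is valid;*
2. *it has level $r$ for some $r$;*
3. *it has level $r$ for all large $r$.*

*If $f$ and the $g_i$ are homogeneous and $\deg f=m$, then a valid rule has level $r$ as soon as $p^r>2(n-1)(m+2)$.*

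*Proof.* Clearly (3) implies (2). If (2) holds, all coordinates of $f\otimes1$ lie in the ideal generated by the entries of the $g_i$. Since $1\ne0$ in $\Lambda_r$, the rule is valid.

Assume (1), with $f\ne0$. Consider the $G$-map
$$\Psi:\big(\operatorname{Hom}(M_n,M_n)\otimes A_S\big)^{k}\longrightarrow M_n\otimes A_S,\qquad (\phi_i)\longmapsto\sum_i\phi_i(g_i).$$
Its image consists of the matrices whose entries lie in the ideal generated by the entries of the $g_i$. So $f$ has a preimage. This preimage generates a finite dimensional submodule $E$, and $\Psi(E)=Kf$ because $f$ is invariant.

By Lemma 1.2.2, for all large $r$ there is $\xi\in(E\otimes\Lambda_r)^G$ with $(\Psi\otimes\mathrm{id})(\xi)=f\otimes1$. The $k$ components of $\xi$ are $A_S$-linear equivariant maps
$$\phi_i:M_n\otimes A_S\to M_n\otimes\Lambda_r\otimes A_S,$$
and $\sum_i\phi_i(g_i)=f\otimes1$. This proves (3).

In the homogeneous case we can choose the preimage with coefficients of degree at most $m$. Every weight of $E$ is then a sum of at most $m+2$ roots, which gives the stated bound. ∎

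*Proof of Theorem B.* An equivariant combination involves finitely many elements of $J$ and finitely many generic matrices. So Lemma 1.1.2 and Theorem 1.2.3 give
$$\ker j=\Big(\bigcup_r\operatorname{sat}_r(J)\Big)\Big/J.\qquad ∎$$

**Remark 1.2.4.** In characteristic zero, the Reynolds operator proves Lemma 1.2.2 with $K$ in place of $\Lambda_r$. The argument above then becomes Procesi's. The strategy proposed in [20, §3] asks for the vanishing of a group $H^1(GL_n,-)$. Lemma 1.2.2 obtains a vanishing of this kind at the price of a factor $\Lambda_r$.

### 1.3

One might expect that imposing the rules of level $r$ on an ideal requires an infinite iteration. One step is enough, because $\Lambda_r$ is an algebra.

**Proposition 1.3.1.** *Let $\Gamma\subset D_S$ and $J=\operatorname{sat}_r(\Gamma)$.*

1. *$J$ is a two-sided ideal containing $\Gamma$.*
2. *Let $(g_1,\dots,g_k;f)$ be a rule of level $r$, and let $\theta$ be a substitution with values in $D_S$. If all $\theta g_i$ lie in $J$, then $\theta f\in J$.*
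3. *If $p^r>2(n-1)(n+2)$, then $J$ is a norm ideal and $D_S/J$ satisfies all rules of level $r$.*

*Proof.* (1) The map $a\mapsto a\otimes1$ is $A_S$-linear and equivariant, so $\Gamma\subset J$. Left and right multiplication by an element of $D_S$ on the factor $M_n$ are also $A_S$-linear and equivariant. By formula (1), $J$ is an ideal.

(2) Apply $\theta$ to an expression of $f\otimes1$ as an equivariant combination of the $g_i$. We obtain
$$\theta f\otimes1=\sum_i\phi_i(\theta g_i),$$
with $A_S$-linear equivariant maps $\phi_i:M_n\otimes A_S\to M_n\otimes\Lambda_r\otimes A_S$.

Let $\psi_i$ be $\phi_i\otimes\mathrm{id}_{\Lambda_r}$ followed by the multiplication $\Lambda_r\otimes\Lambda_r\to\Lambda_r$. It is an $A_S$-linear equivariant endomorphism of $M_n\otimes\Lambda_r\otimes A_S$, and $\psi_i(a\otimes1)=\phi_i(a)$. Therefore
$$\theta f\otimes1=\sum_i\psi_i(\theta g_i\otimes1).$$
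Each $\theta g_i\otimes1$ lies in $I_\Gamma(M_n\otimes\Lambda_r)$. By formula (1), so does $\theta f\otimes 1$.

(3) For $1\le i\le n$ the rule
$$\big(\zeta_2\,;\ e_i(\zeta_1+\zeta_2)-e_i(\zeta_1)\big)$$
is valid and homogeneous of degree $i$. By Theorem 1.2.3 it has level $r$. Part (2) now shows that $J$ is a norm ideal. Every tuple of elements of $D_S/J$ lifts to $D_S$, so part (2) also shows that $D_S/J$ satisfies the rules of level $r$. ∎

## §2 No Finite Set of Axioms Suffices

In this section $S=\{1,2,3\}$, and we drop the subscript $S$.

### 2.1

We first show that there is no substitute for the Reynolds operator, even one that sends $1$ to an arbitrary nonzero invariant.

**Lemma 2.1.1.** *Let $U$ be a finite dimensional $PGL_n$-module. The natural pairing identifies $\operatorname{Cov}(U^*)$ with $\operatorname{Hom}_C(\operatorname{Cov}(U),C)$.*

*Proof.* Let $Y\subset M_n^3$ be the open set of absolutely irreducible triples. The triples with a common invariant subspace of dimension $k$, where $0<k<n$, have codimension at least
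$$3k(n-k)-k(n-k)\ge2.$$
Hence $\mathcal O(Y)=A$.

By (F3), $Y\to X^0$ is a principal $PGL_n$-bundle. On $X^0$, the sheaf defined by $\operatorname{Cov}(U)$ is the vector bundle associated with $U$. Its dual is the bundle associated with $U^*$, whose space of sections is
$$(U^*\otimes\mathcal O(Y))^G=\operatorname{Cov}(U^*).$$
So every $C$-linear form on $\operatorname{Cov}(U)$ agrees over $X^0$ with a unique element of $\operatorname{Cov}(U^*)$. They agree everywhere, since $C$ is a domain. ∎

**Lemma 2.1.2.** *Let $U$ and $W$ be finite dimensional $PGL_n$-modules. Then $U$ embeds into a finite dimensional $PGL_n$-module $U'$ with $\operatorname{Hom}_G(U',W)=0$.*

*Proof.* Let $F\subset\Lambda_1$ be the submodule of endomorphisms of trace zero. The center of $G$ acts trivially on it. Since $p$ divides $\dim St_1$, we have $1\in F$.

The space $\operatorname{Hom}_G(\Lambda_1,K)$ is spanned by the trace, and $\operatorname{Ext}^1_G(K,K)=0$. The exact sequence $0\to F\to\Lambda_1\to K\to0$ therefore gives $\operatorname{Hom}_G(F,K)=0$.

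Put $U'=U\otimes F^{(r)}$, where $F^{(r)}$ is the $r$-th Frobenius twist. It contains $U\otimes1$. For large $r$, the group $G$ acts trivially on $\operatorname{Hom}_{G_r}(U,W)$ by (F5). Then
$$\operatorname{Hom}_G(U',W)=\operatorname{Hom}_G\big(F^{(r)},\operatorname{Hom}_{G_r}(U,W)\big)=0.\qquad ∎$$

**Proposition 2.1.3.** *Every homogeneous $C$-linear map $\lambda:A\to C$ is zero.*

*Proof.* Let $\delta$ be the degree of $\lambda$. Let $W$ be the homogeneous component of $A$ of degree $\delta$, which is zero if $\delta<0$.

For a finite dimensional $PGL_n$-module $U$ and $\alpha\in U^*$, define
$$\lambda_\alpha:\operatorname{Cov}(U)\to C,\qquad m\longmapsto\lambda(\langle\alpha,m\rangle).$$
This map is $C$-linear and homogeneous of degree $\delta$. By Lemma 2.1.1 it is given by an element of $(U^*\otimes W)^G=\operatorname{Hom}_G(U,W)$.

Embed $U$ into $U'$ as in Lemma 2.1.2, and extend $\alpha$ to $\alpha'\in U'^*$. Then $\lambda_{\alpha'}=0$, because $\operatorname{Hom}_G(U',W)=0$. Since $\lambda_\alpha$ is the restriction of $\lambda_{\alpha'}$, it is zero too.

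It remains to observe that every $a\in A$ has the form $\langle\alpha,m\rangle$. Take for $U^*$ a finite dimensional submodule of $A$ containing $a$. Let $m\in(U\otimes A)^G$ be the inclusion of $U^*$ into $A$, and let $\alpha=a$. ∎

Fix a Noether normalization $P=K[x_1,\dots,x_l]\subset C$, with the $x_i$ homogeneous of positive degree. We write $(x^t)$ for $(x_1^t,\dots,x_l^t)$.

**Corollary 2.1.4.** *For every nonzero $c\in P$ there are $t\ge1$ and $f\in P$ such that*
$$f\in(x^t)A,\qquad cf\notin(x^t)P.$$

*Proof.* Suppose that $\lambda:A\to P$ is nonzero, homogeneous and $P$-linear. Then $a\mapsto(b\mapsto\lambda(ba))$ is a nonzero homogeneous $C$-linear map $A\to\operatorname{Hom}_P(C,P)$.

The target is a finitely generated graded $C$-module. It is torsion free, since every nonzero element of $C$ divides a nonzero element of $P$. So its elements are separated by homogeneous $C$-linear maps to $C$. This contradicts Proposition 2.1.3, and no such $\lambda$ exists.

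Let
$$H=\varinjlim_t P/(x^t)P,$$
where the transition maps are multiplication by $x_1\cdots x_l$. These maps are injective. With its natural grading, $H$ has graded $K$-dual isomorphic to $P$, up to a shift. A homogeneous linear form on $A\otimes_PH$ is therefore the same as a homogeneous $P$-linear map $A\to P$. It follows that
$$\varinjlim_t A/(x^t)A=A\otimes_PH=0.$$

Choose $s$ with $c\notin(x^s)P$. The class of $1$ in $A/(x^s)A$ vanishes in the limit. So for some $t\ge s$ the element $f=(x_1\cdots x_l)^{t-s}$ lies in $(x^t)A$. By the injectivity of the transition maps for $P$, we have $cf\notin(x^t)P$. ∎

### 2.2

We can now prove the main result of this section.

**Theorem 2.2.1.** *Let $p^r>2(n-1)(n+2)$. There is a finite dimensional Cayley–Hamilton algebra $R_r$, on three generators, that satisfies all rules of level $r$ and has no injective $K$-algebra homomorphism into any $M_n(B)$.*

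*Proof.* Let $\mathcal G\subset D$ be the $K$-algebra generated by $\zeta_1,\zeta_2,\zeta_3$. By (F4), there is a nonzero $\gamma\in\mathcal G\cap C$ such that $\gamma x_i\in\mathcal G$ for $i=1,\dots,l$.

*The construction.* Put $M=\operatorname{Cov}(M_n\otimes\Lambda_r)$. It is a torsion free $P$-module, finitely generated by (F2). So there is a $P$-linear map $\mu:M\to P$ with
$$c:=\mu(\gamma\otimes1)\ne0.$$
Choose $t$ and $f$ for this $c$ as in Corollary 2.1.4. Put
$$\Gamma=\{x_1^t,\dots,x_l^t\},\qquad J=\operatorname{sat}_r(\Gamma),\qquad R_r=D/J.$$
By Proposition 1.3.1, $R_r$ is a Cayley–Hamilton algebra that satisfies all rules of level $r$. It is finite dimensional, because $J\supset(x^t)D$ and $D$ is finite over $P$.

*The element $\gamma f$ is not in $J$.* If $\phi$ is $A$-linear and equivariant, then $\phi(x_i^t)=x_i^t\phi(1)$ with $\phi(1)\in M$. Hence
$$I_\Gamma(M_n\otimes\Lambda_r)\subset(x^t)M.$$
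If $\gamma f$ were in $J$, we would have $f\cdot(\gamma\otimes1)\in(x^t)M$. Applying $\mu$ would give $cf\in(x^t)P$, contrary to the choice of $f$.

*Every homomorphism to $M_n(B)$ kills $\gamma f$.* Let $\varphi:D\to M_n(B)$ be a $K$-algebra homomorphism with $\varphi(J)=0$. We do not assume that it preserves the norm. Let $\epsilon:M_n(A)\to M_n(B)$ be evaluation at the matrices $\varphi(\zeta_s)$. Then $\varphi$ and $\epsilon$ agree on $\mathcal G$, and $\epsilon$ sends scalar matrices to scalar matrices.

Put $\gamma'=\varphi(\gamma)=\epsilon(\gamma)$, a scalar matrix. Consider the elements $h\in P$ such that
$$\gamma'\varphi(h)=\gamma'\epsilon(h).\tag{2}$$
They include the $x_i$, since $\gamma x_i\in\mathcal G$. They form a subalgebra, since for two of them
$$\gamma'\varphi(hh')=\epsilon(h)\,\gamma'\varphi(h')=\gamma'\epsilon(hh').$$
So (2) holds on all of $P$.

In particular $\gamma'\epsilon(x_i^t)=\gamma'\varphi(x_i^t)=0$. As $f\in(x^t)A$, we get $\gamma'\epsilon(f)=0$. Using (2) once more,
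$$\varphi(\gamma f)=\gamma'\varphi(f)=\gamma'\epsilon(f)=0.$$
Thus no $K$-algebra homomorphism $R_r\to M_n(B)$ is injective. ∎

*Proof of Theorem A.* By (F1), each rule can be written as a first order sentence. By Lemma 1.1.2, the embeddable algebras are exactly the models of the identities of Cayley–Hamilton algebras together with the valid rules.

If $\sigma$ holds in all these models, then by the compactness theorem it follows from those identities and finitely many valid rules. By Theorem 1.2.3, these rules all have level $r$ when $r$ is large. For such an $r$, the algebra $R_r$ of Theorem 2.2.1 satisfies $\sigma$. ∎

**Remark 2.2.2.** Theorem 2.2.1 shows that the index $r$ in Theorem B cannot be bounded in terms of $n$ and $p$, even for finite dimensional algebras on three generators. It also shows that the Question has a negative answer whether or not the embedding is required to preserve the norm.

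## §3 Algebras without a Norm

### 3.1

In this section $K$ is any field. Put $m=2n^2+1$, and let
$$c(x,y)=\sum_{\pi\in S_{n^2}}\operatorname{sgn}(\pi)\,y_0x_{\pi(1)}y_1\cdots x_{\pi(n^2)}y_{n^2}$$
be the Capelli polynomial, which has degree $m$.

It takes the matrix unit $E_{22}$ as a value on $M_n$. Indeed, let $x_i=E_{u_iv_i}$ run over all the matrix units. Put $y_0=E_{2u_1}$, $y_{n^2}=E_{v_{n^2}2}$, and $y_i=E_{v_iu_{i+1}}$ for $0<i<n^2$. Then only the identity permutation contributes.

Put
$$c^\sharp(a,b,x,y)=\sum_{i=1}^{n^2}c(x_1,\dots,ax_ib,\dots,x_{n^2},y).$$
The polynomial $c$ is alternating in the $n^2$ variables $x_i$, and the operator $z\mapsto azb$ on $M_n(B)$ has trace $\operatorname{tr}(a)\operatorname{tr}(b)$. This gives Razmyslov's identity (see [1]), which holds in every $M_n(B)$:
$$c^\sharp(a,b,x,y)=\operatorname{tr}(a)\operatorname{tr}(b)\,c(x,y).\tag{3}$$

*Proof of Theorem C.* Fix $k>4Nn^3$. Take generic matrices $a,b$ and $k$ disjoint $m$-tuples $z^{(1)},\dots,z^{(k)}$ of further generic matrices. Let $A$ be the polynomial ring in all their entries. Put
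$$g=\sum_{j=1}^kc(z^{(j)}),\qquad h=\sum_{j=1}^kc^\sharp(a,b,z^{(j)})=\operatorname{tr}(a)\operatorname{tr}(b)\,g.$$

Let $\mathfrak b\subset A$ be the ideal generated by all monomials of degree $m+3$, together with the entries of $wg$ and $gw$, where $w$ runs over all our generic matrices. Let $\widetilde R\subset M_n(A/\mathfrak b)$ be the subalgebra generated by the generic matrices. It is graded and finite dimensional, and $Kg$ is an ideal in it. We put
$$R=\widetilde R/Kg.$$

*The algebra $R$ does not embed.* Grade $A$ by the degree in the entries of $a,b$ and by the degree in the remaining variables. Then $\mathfrak b$ is bihomogeneous, and $h$ has bidegree $(2,m)$. The only generators of $\mathfrak b$ that can contribute to this bidegree are the entries of $ag$, $ga$, $bg$ and $gb$.

Specialize $a=b=E_{11}$, and choose the $z^{(j)}$ so that $g=E_{22}$. These four products then vanish, while $h=E_{22}$. So $h\ne0$ in $\widetilde R$. As $h$ and $g$ have different degrees, $h\ne0$ in $R$.

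On the other hand, $g=0$ in $R$. By (3), every homomorphism $R\to M_n(B)$ kills $h$.

*Its subalgebras on $N$ generators embed.* Such a subalgebra has the form $K\oplus I$, with $I$ a nilpotent ideal and $\dim I/I^2\le N$. Choose $s_1,\dots,s_e\in I$ whose classes form a basis of $I/I^2$. They generate $I$. Lift them to elements $\tilde s_i\in\widetilde R$ without constant term, and let $\widetilde I$ be the non-unital algebra generated by the $\tilde s_i$.

If $g\notin\widetilde I$, then $K\oplus I\cong K\oplus\widetilde I\subset M_n(A/\mathfrak b)$, and we are done.

Suppose that $g\in\widetilde I$, and write $g$ as a linear combination of the $\tilde s_i$ plus an element of $\widetilde I^2$. Since $g$ maps to zero in $I/I^2$, the linear combination is trivial. Hence
$$g=\sum_{i=1}^e\tilde s_it_i,\qquad t_i\in\widetilde I.$$
Take the component of degree $m$ of the $(2,2)$ entry. The ideal $\mathfrak b$ is zero in degrees at most $m$, so we get an equality in $A$:
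$$g_{22}=\sum_{\nu=1}^{d}u_\nu v_\nu,\qquad d\le Nn(m-1)=2Nn^3.$$
Here the $u_\nu$ and $v_\nu$ are forms of positive degree.

Work over an algebraic closure of $K$. All partial derivatives of $g_{22}$ vanish on the common zero set of the $u_\nu$ and $v_\nu$. This set is nonempty and has codimension at most $2d\le4Nn^3$.

But $g_{22}$ is a sum of $k$ nonzero multilinear forms in disjoint sets of variables. The critical locus of each summand is a proper closed subset of its own space of variables. So the critical locus of $g_{22}$ has codimension at least $k>4Nn^3$, a contradiction. ∎

**Corollary 3.1.1.** *Let $n\ge2$. Over any field $K$, the class of subalgebras of the algebras $M_n(B)$ is not finitely axiomatizable. The same holds for the class of rings that embed into $n\times n$ matrices over a commutative ring.*

*Proof.* Each class is closed under subalgebras, products and ultraproducts, so it is defined by universal sentences. By compactness, a finite axiomatization would follow from finitely many of them, involving at most $N$ variables for some $N$. These sentences hold in the algebra of Theorem C, which is not in the class.

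For rings, take $K$ to be a prime field with finitely many elements, so that subrings and subalgebras coincide. The obstruction (3) has integer coefficients, so it applies to ring homomorphisms. ∎

### 3.2

Two questions are left open.

First, Theorem C excludes axiomatizations by universal sentences in a bounded number of variables, whereas Theorem A excludes only finite ones. We do not know whether, in characteristic $p$, embeddability of a Cayley–Hamilton algebra can be tested on its Cayley–Hamilton subalgebras with a bounded number of generators.

Second, Theorem B describes the kernel of the universal map $j$ but not its image. It does not say when $R$ is the whole algebra of invariants $M_n(A_S/\mathfrak a)^G$.
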